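\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Exact thresholds for partial independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(r,D,\Delta)$ be the largest class size of a balanced $r$-partite graph of maximum degree at most $\Delta$ in which every partial independent transversal misses at least $D$ classes. Write $r=2pD+k$ with $p\ge1$ and $0\le k<2D$. We show that if $k\le 2p$, then
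\[
n(r,D,\Delta)=\left\lfloor\max\left\{2\Delta-\frac{\Delta}{p},\ 2\Delta-\frac{(2D-1)\Delta}{\lfloor rD/(D+1)\rfloor}\right\}\right\rfloor .
\]
This covers every $r\ge 2D^2$ and all but $(D-1)^2$ values of $r\ge 2D$. It extends results of Haxell, Mittal and Zhao, and identifies exactly when their formula, the first term, is correct. We also prove an upper bound for all $r\ge2D$ that gains a constant factor over the known bounds when $r/D$ is fixed and not an even integer. It is attained for infinitely many such ratios. For example, $n(6j,2j,\Delta)=\lfloor5\Delta/4\rfloor$ for all $j$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an $r$-partite graph with classes $V_1,\dots,V_r$. A \emph{partial independent transversal}, or \emph{partial IT}, is an independent set with at most one vertex in each class. It is an \emph{IT} if it meets every class. For integers $r>D\ge1$ and $\Delta\ge1$, let $n(r,D,\Delta)$ be the largest $n$ such that some $r$-partite graph with classes of size $n$ and maximum degree at most $\Delta$ has no partial IT of size $r-D+1$.

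In 1975 Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} posed the complementary problem. They asked for the largest minimum degree $f(n,r,t)$ of a $K_t$-free $r$-partite graph with classes of size $n$. Taking complements shows that if $n(r,D,\Delta)=\lfloor c\Delta\rfloor$ for all $\Delta$, where $c\ge1$, then
\[
f(n,r,r-D+1)=(r-1)n-\lceil n/c\rceil
\]
(see \cite[Lemma 2.1]{HMZ}). The case $D=1$ was settled by Haxell \cite{H01}, Haxell and Szab\'o \cite{HS}, and Szab\'o and Tardos \cite{ST}:
\begin{equation}\label{eq:full}
n(r,1,\Delta)=\left\lfloor 2\Delta-\frac{\Delta}{\lfloor r/2\rfloor}\right\rfloor .
\end{equation}
Lo, Treglown and Zhao \cite{LTZ} determined $f(n,r,t+1)$ when $t$ divides $r+1$, and up to an additive constant when $r\ge(3t-1)(t-1)$. Kasugai \cite{K1,K2} recently completed the case $t=3$. Apart from $r=2t-1$, the new cases in these papers have $r<2D$.

We study the range $r\ge2D$, and throughout we write
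\[
r=2pD+k,\qquad p\ge1,\quad 0\le k<2D .
\]
The strongest previous results in this range are due to Haxell, Mittal and Zhao \cite{HMZ}, who write $d+1$ for $D$. They observed that
\begin{equation}\label{eq:basic}
2\Delta-\frac{\Delta}{p}-1<n(r,D,\Delta)\le 2\Delta-\frac{2D\Delta}{r},
\end{equation}
and their main theorem states that, with $q=\lfloor r/D\rfloor$,
\begin{equation}\label{eq:HMZ}
n(r,D,\Delta)\le\max\left\{2\Delta-\frac{2\Delta}{q},\ 2\Delta-\frac{(2D+\frac12)\Delta}{r}\right\}.
\end{equation}
For odd $q$ they also proved \eqref{eq:HMZ} with $q-1$ and $\frac13$ in place of $q$ and $\frac12$. They deduced that $n(r,D,\Delta)=\lfloor2\Delta-\Delta/p\rfloor$ when $q$ is even and $q\ge4k$, and when $q$ is odd and $q\ge 6k+1$. In particular this holds for $r\ge12D^2-4D-1$. They also showed that $n(6,2,\Delta)=\lfloor5\Delta/4\rfloor$.

Our main result is the following.

\begin{theorem}\label{thm:main}
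For all $r\ge2D$ and all $\Delta$,
\[
n(r,D,\Delta)\le\max\left\{2\Delta-\frac{\Delta}{p},\ \ 2\Delta-\frac{(2D-1)\Delta}{\lfloor rD/(D+1)\rfloor},\ \ 2\Delta-\frac{(2D+1)\Delta}{r}\right\}.
\]
\end{theorem}

The middle term is at most $2\Delta-(2D+1-1/D)\Delta/r$. Hence for $D\ge2$ the theorem implies both \eqref{eq:HMZ} and its version for odd $q$. Moreover, the middle term is attained by a construction in Section~\ref{sec:cons}, and this gives an exact result.

\begin{corollary}\label{cor:exact}
If $k\le2p$, and in particular if $r\ge2D^2$, then for all $\Delta$,
\[
n(r,D,\Delta)=\left\lfloor\max\left\{2\Delta-\frac{\Delta}{p},\ 2\Delta-\frac{(2D-1)\Delta}{\lfloor rD/(D+1)\rfloor}\right\}\right\rfloor .
\]
\end{corollary}

For each $D$, the hypothesis excludes exactly $(D-1)^2$ values of $r\ge 2D$. For $D=2$ it excludes only $r=7$. We obtain $n(10,2,\Delta)=\lfloor3\Delta/2\rfloor$, a case singled out as open in \cite{HMZ}. Other new values are $n(11,2,\Delta)=\lfloor11\Delta/7\rfloor$ and $n(8,3,\Delta)=\lfloor7\Delta/6\rfloor$. We also obtain the precise range in which the formula of \cite{HMZ} holds.

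\begin{corollary}\label{cor:range}
The equality $n(r,D,\Delta)=\lfloor2\Delta-\Delta/p\rfloor$ holds for all $\Delta$ if and only if $(k-1)D\le p(D-1)$.
\end{corollary}

All the upper bounds so far lie within $\Delta/r$ of the one in \eqref{eq:basic}, which can be written as $2\Delta-\Delta/(p+\frac{k}{2D})$. Our second theorem improves on \eqref{eq:basic} by a multiple of $\Delta$ that depends only on $r/D$ and is positive whenever $k>0$.

\begin{theorem}\label{thm:linear}
For all $r\ge2D$ and all $\Delta$,
\[
n(r,D,\Delta)\le 2\Delta-\frac{\Delta}{p+\frac{k}{4D-k}}\,.
\]
In particular, $n(r,D,\Delta)\le\left(\frac12+\frac{r}{4D}\right)\Delta$ when $2D\le r\le4D$.
\end{theorem}

This shows that a construction from \cite[Corollary 2.3]{HMZ} is optimal for an infinite family of parameters. The case $b=2$, $j=1$ below is the value of $n(6,2,\Delta)$ mentioned above.

\begin{corollary}\label{cor:ratio}
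For all integers $b\ge2$ and $j\ge1$, we have $n(2(b+1)j,\,bj,\,\Delta)=\lfloor\Delta+\Delta/(2b)\rfloor$.
\end{corollary}

We do not determine $n(r,D,\Delta)$ for all $r\ge 2D$. The remaining cases are discussed in Section~\ref{sec:conc}.

Our proofs build on the induced matching configurations of Haxell and Szab\'o \cite{HS}, in the forest form introduced in \cite{HMZ}. Those papers work in a range where the graph is forced to resemble a union of complete bipartite graphs. The extremal graphs for the middle term of Theorem~\ref{thm:main} contain a complete $(D+1)$-partite component, so we argue differently. We modify the configuration one vertex at a time and exclude obstructions by fractional domination. Parity enters through a descent argument, which generalizes Graver's proof of \eqref{eq:full} for $r=3$ (see \cite{BES}). The only external result that the proofs use is \eqref{eq:full}.

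\subsection{Notation}
For $X\subseteq[r]=\{1,\dots,r\}$ let $V_X=\bigcup_{i\in X}V_i$. We identify a class with its index. We write $N(v)$ for the neighborhood of $v$, and $N(J)=\bigcup_{v\in J}N(v)$. The set $J$ \emph{dominates} $U$ if $U\subseteq N(J)$. We write $J+v$ and $J-v$ for $J\cup\{v\}$ and $J\setminus\{v\}$, and $x^+=\max\{x,0\}$.

\subsection{Organization}
Section~\ref{sec:cons} gives the construction and derives the corollaries from the theorems. Section~\ref{sec:IMC} develops the tools common to both theorems and proves Theorem~\ref{thm:linear}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} lists open problems.

\section{Constructions and proofs of corollaries}\label{sec:cons}

Adding classes of isolated vertices, and taking disjoint unions, shows that
\begin{equation}\label{eq:mono}
n(r+1,D,\Delta)\ge n(r,D,\Delta)\qquad\text{and}\qquad n(jr,jD,\Delta)\ge n(r,D,\Delta).
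\end{equation}
With \eqref{eq:full} this gives $n(r,D,\Delta)\ge\lfloor2\Delta-\Delta/p\rfloor$.

The next construction refines \cite[Proposition 2.2(iii)]{HMZ} by allowing blocks of unequal sizes. Building graphs with no IT by repeatedly adding complete bipartite graphs is the method of Haxell and Wdowinski \cite{HW}.

\begin{proposition}\label{prop:cons}
If $k\le2p$, then $n(r,D,\Delta)\ge\left\lfloor2\Delta-\frac{(2D-1)\Delta}{\lfloor rD/(D+1)\rfloor}\right\rfloor$.
\end{proposition}

\begin{proof}
Let $s=\lceil r/(D+1)\rceil$, so that $s\le2p$ and $r-s=\lfloor rD/(D+1)\rfloor$. Let $\lambda=\lceil(2D-1)\Delta/(r-s)\rceil$ and $n=2\Delta-\lambda$. If $p\lambda\ge\Delta$, then $n\le\lfloor2\Delta-\Delta/p\rfloor$ and we are done. So assume $p\lambda<\Delta$.

For $1\le x\le2p$ we build an $x$-partite graph $B_x$ with no IT, maximum degree at most $\Delta$, classes of size at most $n$, and exactly $2(x-1)\Delta$ vertices. Its classes then have room for $2\Delta-x\lambda>0$ further vertices in total. Let $B_1$ be one empty class. For $x\ge2$ write $x=x_1+x_2$ with $1\le x_1,x_2\le p$. Each $B_{x_i}$ has room for more than $\Delta$ vertices. Take their disjoint union and add a copy of $K_{\Delta,\Delta}$, with one side placed in the classes of $B_{x_1}$ and the other in those of $B_{x_2}$. An independent set avoids one of the sides, so it misses a class of the corresponding $B_{x_i}$.

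Now write $r=x_0+\dots+x_D$ with $1\le x_i\le s$, and take disjoint copies of $B_{x_0},\dots,B_{x_D}$. Fill the classes of the $i$th copy up to size $n$ with a set $U_i$ of $2\Delta-x_i\lambda$ new vertices. Join $U_i$ completely to $U_l$ whenever $i\ne l$. A vertex of $U_i$ has degree $2D\Delta-(r-x_i)\lambda\le\Delta$. An independent set meets at most one $U_i$, so it misses a class in at least $D$ of the copies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The lower bounds were just proved. It remains to check that the third term in Theorem~\ref{thm:main} is at most one of the other two. If $k\le p$, then $r\le(2D+1)p$, so it is at most the first. If $p<k\le2p$, then $s=\lceil r/(D+1)\rceil\le2p$ and $2r\ge(2D+1)s$. This is equivalent to $(2D+1)(r-s)\ge(2D-1)r$, so the third term is at most the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Suppose $k\le2p$. By Corollary~\ref{cor:exact}, equality holds for all $\Delta$ if and only if $\lfloor rD/(D+1)\rfloor\le(2D-1)p$. Since
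\[
rD-(2D-1)p(D+1)=kD-p(D-1),
\]
this is equivalent to $(k-1)D\le p(D-1)$. This condition fails for $k\ge2p$. So does the equality, by the case $k=2p$ and \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Theorem~\ref{thm:linear} gives the upper bound. The lower bound follows from \eqref{eq:mono} and Proposition~\ref{prop:cons} with $r=2b+2$ and $D=b$.
\end{proof}

\section{Induced matching configurations and proof of Theorem~\ref{thm:linear}}\label{sec:IMC}

We start with a version of Haxell's domination lemma \cite{H95,H01} in which vertices may have to be dominated several times. The proof follows her alternating tree argument.

\begin{lemma}\label{lem:dom}
Let $U,W_1,\dots,W_t$ be disjoint sets of vertices in a graph, and suppose that $W_1,\dots,W_t$ have an IT. Let $\phi\colon U\to\mathbb Z$ satisfy $|N(u)\cap T|\ge\phi(u)$ for every $u\in U$ and every IT $T$ of $W_1,\dots,W_t$. Then there are sets $K\subseteq[t]$ and $J\subseteq U\cup W_1\cup\dots\cup W_t$ such that $|J|\le2|K|$, $J$ dominates $W_i$ for all $i\in K$, and $|N(u)\cap J|\ge\phi(u)$ for all $u\in U$. If $\phi(u)\ge2$ for some $u$, then we may take $|J|\le2|K|-1$.
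\end{lemma}

\begin{proof}
We use induction on $t$. If $\phi\le0$, as is the case when $t=0$, take $K=J=\emptyset$. Otherwise choose $z\in U$ maximizing $\phi$, and an IT $T$ for which $Y=N(z)\cap T$ is smallest. Then $|Y|\ge\phi(z)\ge1$. Let $K_0$ be the set of $i$ such that $W_i$ meets $Y$, and let $W_i'=W_i\setminus N(Y+z)$ for all $i$.

The sets $W_i'$ with $i\notin K_0$ have an IT, namely $T\setminus Y$. Let $T'$ be any IT of these sets. Then $T'\cup Y$ is an IT of $W_1,\dots,W_t$, so each $u\in U$ has at least $\phi(u)-|N(u)\cap Y|$ neighbors in $T'$. Also each $u\in W_i'$ with $i\in K_0$ has a neighbor in $T'$. Otherwise $T'\cup(Y\setminus W_i)+u$ would be an IT containing fewer than $|Y|$ neighbors of $z$.

Apply the induction hypothesis to the sets $W_i'$ with $i\notin K_0$, with these lower bounds on $U\cup\bigcup_{i\in K_0}W_i'$. It gives sets $K'$ and $J'$, and $J'$ is disjoint from $Y$. Then $K=K'\cup K_0$ and $J=J'\cup Y+z$ have the required domination properties, and
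\[
|J|\le2|K'|+|Y|+1=2|K|-(|Y|-1).\qedhere
\]
\end{proof}

\begin{definition}
Let $S\subseteq[r]$. An \emph{induced matching configuration (IMC) on $S$} is a set $I\subseteq V_S$ that induces a perfect matching whose edges, viewed as edges between classes, form a forest on $S$. Isolated classes are allowed. The \emph{components} of $I$ are the subsets of $S$ spanned by the trees of this forest, and $I$ is \emph{connected} if it has one component.
\end{definition}

For $x\in I$ we write $x'$ for its neighbor in $I$. Deleting the edge $xx'$ splits a component into two sets of classes. We let $F(x)$ be the one that contains the class of $x'$, and call it the \emph{far side} of $x$. For $Y\subseteq S$, let $I_Y$ be the union of the edges of $I$ with both ends in $V_Y$.

Choose a root class in each component. The vertices $x\in I$ for which $F(x)$ contains a root form an IT of the non-root classes of $S$, which we call the \emph{rooted transversal} (compare \cite[Lemma 2.1]{HS}). If $z\in V_{F(x)}$ is adjacent to $x$ and has no neighbor in $I-x-x'$, then $I-x'+z$ is an IMC with the same components. We call this a \emph{swap}.

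\begin{setup}\label{setup}
Let $G$ be an $r$-partite graph with classes of size $n$ and maximum degree at most $\Delta$, where $2\Delta-\Delta/p<n\le2\Delta$. Suppose that its largest partial IT has size exactly $r-D$. Put
\[
\lambda=2\Delta-n\ge0,\qquad \eta=\Delta-p\lambda>0,\qquad \sigma=r\lambda-2D\Delta,
\]
and for $X\subseteq[r]$ put $\nu(X)=2\Delta-|X|\lambda=|V_X|-2(|X|-1)\Delta$.

A \emph{completion} of an IMC $I$ on $S$ is an IT of the classes outside $S$ that avoids $N(I)$. An IMC is \emph{good} if it has $D$ components and a completion. Fix a largest set $S$ that carries a good IMC, let $\F$ be the family of good IMCs on $S$, and put $m=|S|-D$.
\end{setup}

Good IMCs exist: take $I=\emptyset$ on the set of classes missed by a largest partial IT. Each member of $\F$ has $2m$ vertices. A connected IMC on $X$ leaves at least $\nu(X)$ vertices of $V_X$ undominated.

A counterexample to either theorem gives a counterexample as in Setup~\ref{setup}. Indeed, both bounds lie in $[2\Delta-\Delta/p,2\Delta)$, so we may shrink the classes to size at most $2\Delta$. We then delete edges one at a time until the largest partial IT has size $r-D$. We assume Setup~\ref{setup} in this section and the next.

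\begin{lemma}\label{lem:swap}
Let $T$ be a completion of $I\in\F$, and let $z\in V_S$.
\begin{enumerate}
\item If $z$ has no neighbor in $I$, then it has at least two in $T$.
\item Suppose that $N(z)\cap(I\cup T)\subseteq\{x,x'\}$, where $x\in I$. Then $z$ is adjacent to $x$ unless $z\in V_{F(x')}$. If $z\in V_{F(x)}$, then $I-x'+z\in\F$.
\item If $z$ has exactly one neighbor $x$ in $I\cup T$, then $x\in I$ and $z\in V_{F(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the class of $z$ a root. However the other roots are chosen, $z$ has a neighbor in $T$ or in the rooted transversal, since these two sets form a partial IT of size $r-D$ missing the class of $z$.

In (i), $z$ therefore has a neighbor $t\in T$. If $t$ were the only one, then $I+z+t$ would be a good IMC on a larger set, with completion $T-t$. In (ii), if $z\notin V_{F(x')}$, we can choose all roots outside $F(x')$. Then $x'$ is not in the rooted transversal, so $z$ is adjacent to $x$. If $z\in V_{F(x)}$, the swap keeps the completion $T$. Part (iii) follows from (i) and from (ii) with $x$ and $x'$ exchanged.
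\end{proof}

Components with $2p+1$ classes need a separate argument. Let $L$ be a connected IMC on a set $X$ with $|X|=2p+1$. A \emph{mark} of $L$ is a triple $(Y,v,Y')$ such that
\begin{itemize}
\item $Y\subseteq X$, $1\le|Y|\le p$, and $L_Y$ is a connected IMC on $Y$;
\item $v\in L\setminus V_Y$ and $v'\in V_Y$;
\item either $Y'=\emptyset$, or $Y'=F(y)$ for some $y\in L\cap V_Y$ with $y\ne v'$ and $y'\notin V_Y$.
\end{itemize}
The \emph{weight} of the mark is $a=|V_Y\setminus N(L_Y+v)|$. Its \emph{core} $C$ and \emph{target} $W$ are
\[
\begin{array}{lll}
C=L_Y+v, & W=V_Y\setminus N(C) & \text{if }Y'=\emptyset,\\[2pt]
C=(L_Y+v)\cup(L_{Y'}+y),\quad & W=V_{Y'}\setminus N(C)\quad & \text{otherwise.}
\end{array}
\]
For $x\in L$ put $a(x)=|V_{F(x)}\setminus N(L_{F(x)}+x)|$. If $|F(x)|\le p$, then $(F(x),x,\emptyset)$ is a mark of weight $a(x)$. Every such $L$ has a mark, since its tree has a leaf.

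\begin{lemma}\label{lem:mark}
Let $(Y,v,Y')$ be a mark of $L$ with weight $a$ and target $W$.
\begin{enumerate}
\item If $a(x)\ge a$ for all $x\in L$ with $|F(x)|\le p$, then $|W\cup(V_X\setminus N(L))|\ge\eta$.
\item Let $z\in W$, and let $w\in L$ be a neighbor of $z$ with $z\in V_{F(w)}$. Then $w\notin\{v,v'\}$. Let $v''\in V_Y$ be a neighbor of $v$, possibly $v'$ itself. If $L^*=(L-v'-w')+v''+z$ induces a perfect matching, then it is a connected IMC on $X$ with $L^*_Y=L_Y$, and it has a mark $(Y,v,Y'')$ with $|Y''|>|Y'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $2|Y|-1$ vertices of $L_Y+v$ dominate $|Y|n-a$ vertices of $V_Y$. Hence
\begin{equation}\label{eq:waste}
0\le|N(L_Y+v)\setminus V_Y|\le a-\Delta+|Y|\lambda .
\end{equation}
If $Y'=\emptyset$, then $|W|=a\ge\Delta-|Y|\lambda\ge\eta$.

Now let $Y'=F(y)$. A vertex counted by $a(y)$ lies in $W$ or in $N(L_Y+v)\setminus V_Y$, so
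\[
a(y)\le|W|+a-\Delta+|Y|\lambda .
\]
If $|Y'|\le p$, then $a(y)\ge a$ and so $|W|\ge\eta$. Otherwise $F(y')=X\setminus Y'$ has at most $p$ classes. Let $W_0$ be the set of vertices of $V_{F(y')}$ not dominated by $L$. A vertex counted by $a(y')$ lies in $W_0$ or in $N(L_{Y'}+y)\setminus V_{Y'}$. Bounding the latter set as in \eqref{eq:waste}, we get
\[
a\le a(y')\le|W_0|+a(y)-\Delta+|Y'|\lambda\le|W_0|+|W|+a-2\Delta+(|Y|+|Y'|)\lambda .
\]
The class of $v$ lies in neither $Y$ nor $Y'$, so $|Y|+|Y'|\le2p$. Thus $|W\cup W_0|=|W|+|W_0|\ge2\eta$.

(ii) The vertex $w$ is not in the core, because $z\in W$. Also $z\in V_{F(v)}$, and $z\in V_{F(y)}$ if $Y'\neq\emptyset$, so $w$ is neither $v'$ nor $y'$. Hence the edge $ww'$ is disjoint from the core.

Moving the end $v'$ within the connected set $Y$ preserves the spanning tree on $X$ and the two sides of $ww'$. Moving $w'$ within $F(w)$ then also preserves the spanning tree. The edges of $L_Y$ and $L_{Y'}$ remain, so $L^*_Y=L_Y$. If $Y'=\emptyset$, the edge $zw$ leaves $Y$, and we take $Y''$ to be the far side of $z$. Otherwise $zw$ leaves $Y'$, so the new far side $Y''$ of $y$ contains both $Y'$ and the class of $w$.
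\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix the components of some member of $\F$. Choose $I\in\F$ with these components, together with a mark of $I_X$ for each component $X$ of size $2p+1$. Do this so that the sum of the weights is smallest and, subject to that, the sum of the numbers $|Y'|$ is largest. For $u\in V_S$, let $g(u)$ be the minimum of $|N(u)\cap(I\cup T)|$ over all completions $T$ of $I$. By Lemma~\ref{lem:swap}(i), $g(u)\ge1$.

Apply Lemma~\ref{lem:dom} with $U=V_S$, with the sets $V_i\setminus N(I)$ for $i\notin S$, and with $\phi(u)=g(u)-|N(u)\cap I|$. Summing the degrees of the vertices in $I$ and in $J$ gives
\[
\sum_{u\in V_S}g(u)+|K|n\le(2m+2|K|)\Delta .
\]
Therefore
\begin{equation}\label{eq:excess}
\sum_{u\in V_S}(g(u)-1)\le(|S|+|K|)\lambda-2D\Delta\le\sigma .
\end{equation}
In particular $\sigma\ge0$. Since $r<(2p+2)D$, this gives $(p+1)\lambda>\Delta$, that is, $\lambda>\eta$.

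We claim that each component $X$ contains at least $(2p+2-|X|)\eta$ vertices with $g\ge2$. This is trivial if $|X|\ge2p+2$. By Lemma~\ref{lem:swap}(iii), every vertex of $V_X\setminus N(I_X)$ has $g\ge2$. If $|X|\le2p$, the number of these vertices is at least
\[
\nu(X)=2\eta+(2p-|X|)\lambda\ge(2p+2-|X|)\eta .
\]
Suppose $|X|=2p+1$, and let $z$ be in the target of its mark. If $g(z)=1$, then Lemma~\ref{lem:swap} lets us swap $z$ into $I$. By Lemma~\ref{lem:mark}(ii) with $v''=v'$, this keeps the weight and increases $|Y'|$, without changing the other components. That contradicts our choice, so $g(z)\ge2$. The hypothesis of Lemma~\ref{lem:mark}(i) holds because the weights are minimal, and the claim follows.

Summing the claim over the $D$ components and using \eqref{eq:excess}, we obtain
\[
(2D-k)(\Delta-p\lambda)\le((2p+2)D-|S|)\eta\le\sigma=(2pD+k)\lambda-2D\Delta .
\]
This rearranges to $(4D-k)\Delta\le(p(4D-k)+k)\lambda$, which is the required bound.
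\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we assume, in addition to Setup~\ref{setup}, that $\sigma<\Delta$. Then
\begin{equation}\label{eq:star}
|V_Z|>(2|Z|-2D-1)\Delta\qquad\text{for all }Z\subseteq[r].
\end{equation}
Say that a nonnegative weighting of vertices \emph{covers} $V_S$ if the neighbors of each vertex of $V_S$ have total weight at least $1$. By \eqref{eq:star}, no weighting of total weight at most $2m-1$ covers $V_S$.

\begin{lemma}\label{lem:extend}\leavevmode
\begin{enumerate}
\item Let $Z\subseteq[r]$, $Q\subseteq V(G)$ and $j\le D$ satisfy $|V_Z\cup Q|\le(2|Z|-2j+1)\Delta$. Then the classes outside $Z$ have a partial IT that avoids $Q$ and misses at most $D-j$ of them.
\item Every $I\in\F$ dominates $V_S$. For each vertex $z$, some completion of $I$ contains no neighbor of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a largest partial IT of the sets $V_i\setminus Q$ with $i\notin Z$, and suppose that it misses at least $D-j+1$ of them. Apply Lemma~\ref{lem:dom} to the sets that it meets, with $U$ the union of the missed sets and $\phi=1$. Adding the missed classes to $K$ gives a set $Z'$ disjoint from $Z$ with $|V_{Z'}\setminus Q|\le2(|Z'|-D+j-1)\Delta$. Then $Z\cup Z'$ violates \eqref{eq:star}.

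(ii) Suppose that $U=V_S\setminus N(I)$ is nonempty. By Lemma~\ref{lem:swap}(i), we may apply Lemma~\ref{lem:dom} to the sets $V_i\setminus N(I)$, $i\notin S$, with $\phi=2$. Then $V_{S\cup K}$ is dominated by $2m+2|K|-1$ vertices, contrary to \eqref{eq:star}. The second assertion now follows from (i) with $Z=S$, $Q=N(I+z)$ and $j=D$.
\end{proof}

From now on we may therefore ignore completions when using Lemma~\ref{lem:swap}. For $x\in I\in\F$, let $A_x$ be the set of vertices of $V_S$ whose only neighbor in $I$ is $x$. Any vertex of $A_x$ can be swapped for $x'$, and the result is in $\F$.

\begin{lemma}\label{lem:reduce}
Let $I\in\F$ and $z\in V_S$. There is $I^*\in\F$ with the same components such that $N(z)\cap I^*$ is a subset of $N(z)\cap I$ and lies within one edge of $I^*$. If $z$ has no neighbor in its own component of $I$, then $z$ is adjacent to both ends of this edge, which is therefore also an edge of $I$.
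\end{lemma}

\begin{proof}
Among all $I^*\in\F$ with the same components and with $N(z)\cap I^*\subseteq N(z)\cap I$, choose one minimizing $|N(z)\cap I^*|$. The sets $A_x$ now refer to $I^*$.

Suppose that $z$ has neighbors $x,y\in I^*$ on different edges. Then $A_{x'}\subseteq N(z)$, since otherwise we could swap $x$ for a non-neighbor of $z$. Likewise $A_{y'}\subseteq N(z)$. The set $I^*-x'-y'+z$ has at most $2m-1$ vertices, so it fails to dominate some $w\in V_S$. This $w$ is not adjacent to $z$, and hence $N(w)\cap I^*=\{x',y'\}$.

Suppose that some $u\in A_x$ is adjacent to neither $z$ nor $w$. Swap $x'$ for $u$. Now $y'$ is the only neighbor of $w$, so we can swap $y$ for $w$. This reduces the number of neighbors of $z$, a contradiction. By symmetry, $\{z,w\}$ dominates $A_x\cup A_y$.

Give weight $1$ to each vertex of $I^*\setminus\{x,x',y,y'\}$, and weight $\frac12$ to each of $x,x',y,y',z,w$, adding weights if vertices coincide. Let $u\in V_S$. If $u$ has no neighbor of weight $1$ in $I^*$ and only one neighbor among $x,x',y,y'$, then it lies in $A_x\cup A_{x'}\cup A_y\cup A_{y'}$. It is then adjacent to $z$ or $w$. So this weighting covers $V_S$ with total weight $2m-1$, which is impossible.

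The last assertion follows from Lemma~\ref{lem:swap}(ii), applied to both ends of the edge.
\end{proof}

Let $X$ be a component of some member of $\F$. We call $X$ \emph{closed} if $I_X$ dominates $V_X$ for every $I\in\F$ having $X$ as a component, and \emph{open} otherwise. An open set leads to the complete multipartite pattern of Proposition~\ref{prop:cons}.

\begin{lemma}\label{lem:open}
If $X$ is open, then $S$ has a partition into sets $X_0=X,X_1,\dots,X_D$, each a component of some member of $\F$, such that $X_0,X_1,X_2$ are open and
\begin{equation}\label{eq:open}
\sum_{l\ne i}\nu(X_l)^+\le\Delta\qquad\text{for }i=0,1,2.
\end{equation}
\end{lemma}

\begin{proof}
Take $I\in\F$ with component $X$ and a vertex $y_0\in V_X\setminus N(I_X)$. By Lemma~\ref{lem:reduce} we may assume that $N(y_0)\cap I$ is an edge $y_1y_2$ in another component. Then $M^0=I-y_1-y_2$ is an IMC on $S$ with components $X_0=X,X_1,\dots,X_D$, numbered so that $y_i\in V_{X_i}$ for $i\le2$. Let $P=\{y_0,y_1,y_2\}$, which spans a triangle.

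Call an IMC $M$ with components $X_0,\dots,X_D$ \emph{admissible} if there is no edge between $M$ and $P$, and $M+y_i+y_j\in\F$ for some pair $i\neq j$. In that case $M\cup P$ has $2m+1$ vertices and dominates $V_S$. By Lemma~\ref{lem:extend}(i), the classes outside $S$ have an IT avoiding $N(M\cup P)$, so $M+y_i+y_j\in\F$ for all three pairs. Since $M^0$ is admissible, each $X_l$ is a component of a member of $\F$, and $X_0,X_1,X_2$ are open.

Let $i\le2$ and $l\ne i$, and let $u\in V_{X_l}\setminus N(M^0_{X_l})$. There are at least $\nu(X_l)$ such vertices $u$ for each $l$. So \eqref{eq:open} will follow if we show that $u$ is adjacent to $y_i$.

Choose an admissible $M$ with $u\notin N(M_{X_l})$ that minimizes $|N(u)\cap M|$. Choose $j\in\{0,1,2\}\setminus\{i,l\}$. Then $u$ has no neighbor in its own component of $M+y_i+y_j$. By Lemma~\ref{lem:reduce}, it is adjacent to both ends of an edge of this IMC. If that edge is $y_iy_j$ we are done, so suppose that it is an edge $xx'$ of $M$.

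Let $w\in V_S$ have $x$ as its only neighbor in $M\cup P$. Add to $M$ two vertices of $P$ that lie outside the component of $x$, and swap $x'$ for $w$ in the resulting member of $\F$. This shows that $M-x'+w$ is admissible. By the choice of $M$, the vertex $w$ is adjacent to $u$. The same holds with $x$ and $x'$ exchanged.

Give weight $1$ to each vertex of $M-x-x'$ and weight $\frac12$ to each of $x,x',u,y_0,y_1,y_2$. Let $w\in V_S$ have no neighbor in $M-x-x'$. If $w$ is adjacent to neither $x$ nor $x'$, then it has two neighbors in $P$, because each $M+y_i+y_j$ dominates it. If it is adjacent to exactly one of $x$ and $x'$, then it has a neighbor in $P+u$. So this weighting covers $V_S$. Its total weight is $(2m-4)+3=2m-1$, a contradiction.
\end{proof}

Closed sets obey the parity phenomenon in \eqref{eq:full}. We cannot simply quote \eqref{eq:full} here, because we do not know that a closed set has no IT.

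\begin{lemma}\label{lem:closed}
If $X$ is closed, then $\nu(X)\le0$. If moreover $\nu(X)>-\Delta/2$, then $|X|\ge2p+2$.
\end{lemma}

\begin{proof}
Since $2|X|-2$ vertices dominate $V_X$, we have $\nu(X)\le0$. As $p\lambda<\Delta$, this gives $|X|\ge2p+1$. Suppose for a contradiction that $|X|=2p+1$ and $\tau=-\nu(X)<\Delta/2$.

Call $J\subseteq V_X$ \emph{tight} if it dominates $V_X$ and $|J|\le2|X|-2$. Since $|V_X|=(2|X|-2)\Delta-\tau$, a tight set $J$ has at most $\tau$ neighbors outside $V_X$, and at most $\tau$ vertices of $V_X$ have two or more neighbors in $J$.

Every $z\in V_X$ lies in a tight set. Indeed, by Lemma~\ref{lem:reduce} there is $I\in\F$ with component $X$ such that all neighbors of $z$ in $I$ lie in one edge. This edge is in $I_X$, because $X$ is closed. By Lemma~\ref{lem:swap}(ii) we can swap $z$ into $I$, after which $I_X$ is a tight set containing $z$. We deduce the following.
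\begin{equation}\label{eq:cert}
\text{If $J$ is tight and $z_1,z_2\in V_X$, then $J+z_1+z_2$ contains no IT of the classes in $X$.}
\end{equation}
Indeed, such an IT $T$ would have at most $3\tau$ neighbors outside $V_X$, so
\[
|V_X\cup N(T)|\le(2|X|-2)\Delta+2\tau<(2|X|-1)\Delta .
\]
Lemma~\ref{lem:extend}(i) with $j=1$ would then extend $T$ to a partial IT of size at least $r-D+1$.

Let $\cL$ be the family of connected IMCs on $X$ that dominate $V_X$. It is nonempty, and its members are tight. For $x\in L\in\cL$, we now let $A_x$ denote the set of vertices of $V_X$ whose only neighbor in $L$ is $x$. Since $L-x$ has $2|X|-3$ vertices,
\[
|A_x|\ge\Delta-\tau>\Delta/2 .
\]
Rooting $L$ at the class of $z$ and using \eqref{eq:cert}, we see that every $z\in V_X$ has a neighbor $w\in L$ with $z\in V_{F(w)}$. In particular $A_x\subseteq V_{F(x)}$. If $z\in A_x$, then $L-x'+z\in\cL$. Otherwise some $u\in V_X$ would be undominated, and rooting at its class would give an IT inside $L+z+u$.

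Choose $L^0\in\cL$ and $v\in L^0$ with $|F(v)|\le p$ so that $a(v)$ is smallest, and let $Y=F(v)$. Since $A_v\subseteq V_Y$,
\begin{equation}\label{eq:Nv}
|N(v)\cap V_Y|>\tau .
\end{equation}
Among all $L\in\cL$ with $L_Y=L^0_Y$ and all their marks of the form $(Y,v,Y')$, choose one with $|Y'|$ largest. By Lemma~\ref{lem:mark}(i), its target contains a vertex $z$. Keeping the mark and its core fixed, choose $L$ to minimize $|N(z)\cap L|$.

Let $x\ne v'$ be a neighbor of $z$ in $L$. We claim that $A_{x'}\subseteq N(z)$. If not, swap $x$ for a non-neighbor of $z$. As $x$ is not in the core, this keeps the core and the edge $vv'$. If $Y'\ne\emptyset$, then the new far side of $y$ still contains $Y'$, so it equals $Y'$ by maximality. The mark is therefore unchanged and $z$ has fewer neighbors, which proves the claim.

The sets $A_{x'}$ are disjoint and have more than $\Delta/2$ vertices each. So $z$ has at most one neighbor in $L-v'$. It has a neighbor $w\in L$ with $z\in V_{F(w)}$, and $w\notin\{v,v'\}$ by Lemma~\ref{lem:mark}(ii). Hence $N(z)\cap L\subseteq\{w,v'\}$ and $A_{w'}\subseteq N(z)$, so $J=L-w'+z$ is tight.

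By \eqref{eq:Nv}, some $v''\in V_Y$ has $v$ as its only neighbor in $J$. Then $L^*=J-v'+v''$ induces a perfect matching. By Lemma~\ref{lem:mark}(ii), $L^*$ is a connected IMC on $X$ with $L^*_Y=L^0_Y$, and it has a mark $(Y,v,Y'')$ with $|Y''|>|Y'|$. It dominates $V_X$, since an undominated vertex $u$ would give an IT inside $J+v''+u$, contrary to \eqref{eq:cert}. Thus $L^*\in\cL$, contradicting the maximality of $|Y'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $D=1$ follows from \eqref{eq:full}, so let $D\ge2$. A counterexample gives a graph as in Setup~\ref{setup} with $\sigma<\Delta$ and
\begin{equation}\label{eq:assume}
\lambda\lfloor rD/(D+1)\rfloor<(2D-1)\Delta .
\end{equation}

Suppose first that no set is open, and take any $I\in\F$. The values of $\nu$ on its $D$ components sum to $2D\Delta-|S|\lambda>-\Delta$. So a smallest component has $\nu>-\Delta/2$. By Lemma~\ref{lem:closed}, it has at least $2p+2$ classes. Then $r\ge(2p+2)D$, which is false.

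Hence we may apply Lemma~\ref{lem:open} to a largest open set $X_0$. Adding the three inequalities \eqref{eq:open} gives $\sum_l\nu(X_l)^+\le3\Delta/2$. On the other hand, $\sum_l\nu(X_l)\ge2\Delta-\sigma>\Delta$. So $\nu(X_l)>-\Delta/2$ for every $l$, and each closed $X_l$ has at least $2p+2$ classes.

Let $\alpha=|X_0|$. Suppose that $j$ of the sets $X_1,\dots,X_D$ are open, with $\beta$ classes in total, and put $h=D-j$. Then $j\ge2$, and by \eqref{eq:open} and the choice of $X_0$,
\[
\lambda\beta\ge(2j-1)\Delta,\qquad \beta\le j\alpha,\qquad r_0:=\alpha+\beta+(2p+2)h\le r .
\]
We shall prove that
\begin{equation}\label{eq:goal}
r_0\le(D+1)(\alpha+h)\qquad\text{and}\qquad\lambda(r_0-\alpha-h)\ge(2D-1)\Delta .
\end{equation}
The first inequality shows that the integer $r_0-\alpha-h$ is at most $rD/(D+1)$. The second then contradicts \eqref{eq:assume}.

For $h=0$, both inequalities are immediate. Let $h\ge1$, so that $D\ge3$. Put $\varepsilon=\lambda/\Delta$ and $\kappa=(2p+2)\varepsilon-2$. Then $\kappa<2\varepsilon$, because $p\varepsilon<1$. Also $\varepsilon\alpha\ge\varepsilon\beta/j\ge2-1/j$. From $r_0<(2p+2)D$ we get $\alpha+\beta+1\le(2p+2)j$. Multiplying by $\varepsilon$ gives
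\begin{equation}\label{eq:kappa}
j\kappa\ge1-\frac1j+\varepsilon .
\end{equation}
In particular $\kappa>0$, so
\[
1>\frac\sigma\Delta\ge\varepsilon r_0-2D=\varepsilon(\alpha+\beta)-2j+h\kappa\ge1-\frac1j+\kappa .
\]
Hence $\kappa<1/j$, and then $\varepsilon<1/j$ by \eqref{eq:kappa}. It follows that $1-1/j>(j-1)\varepsilon$, so $\kappa>\varepsilon$ by \eqref{eq:kappa} again. Therefore
\[
\varepsilon(r_0-\alpha-h)=\varepsilon\beta+h(2+\kappa-\varepsilon)\ge2j-1+2h=2D-1,
\]
which is the second inequality in \eqref{eq:goal}.

Finally, $\kappa<2\varepsilon$ and \eqref{eq:kappa} give $1/j<\frac{2j-1}{j-1}\,\varepsilon\le3\varepsilon$. So
\[
\varepsilon(2p+2-\alpha)\le\kappa+\frac1j<5\varepsilon,
\]
that is, $2p+2\le\alpha+4$. Thus $r_0\le(D+1)\alpha+4h\le(D+1)(\alpha+h)$. This proves \eqref{eq:goal} and the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Among the cases with $r\ge2D$, Corollary~\ref{cor:exact} leaves those with $2p<k<2D$. Its formula does not extend to all of them. For $(r,D)=(12,4)$ it would give $\lfloor11\Delta/9\rfloor$, whereas Corollary~\ref{cor:ratio} gives $\lfloor5\Delta/4\rfloor$. The smallest open case is $(r,D)=(7,2)$, where Theorem~\ref{thm:main} and \eqref{eq:mono} give
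\[
\lfloor5\Delta/4\rfloor\le n(7,2,\Delta)\le9\Delta/7 .
\]
We expect the lower bound to be the truth. Proving this by our method would require an analysis of graphs with $\sigma\ge\Delta$, for which the proof of Lemma~\ref{lem:reduce} breaks down.

A complete solution for $r\ge2D$ seems to involve the range $r<2D$, which is itself open \cite{LTZ,K2}. Take $b>D$ disjoint extremal graphs for $n(2p,1,\Delta)$ and one extremal graph $H$ for $n(b,D,\Delta)$. Spread the $i$th class of $H$ evenly over the classes of the $i$th copy. A partial IT can meet all classes of that copy only by using the $i$th class of $H$. Hence
\[
n(2pb,D,\Delta)\ge\left\lfloor2\Delta-\frac\Delta p\right\rfloor+\left\lfloor\frac{n(b,D,\Delta)}{2p}\right\rfloor .
\]
Corollary~\ref{cor:ratio} shows that this is tight when $p=1$, $b<2D$, and $b-D$ divides $D$. It would be interesting to know whether it is also asymptotically tight for each fixed $p\ge2$, when $b-D$ divides $D$ and $b/D$ is close enough to $1$. Theorem~\ref{thm:linear} shows that it is correct to first order in $b/D-1$.

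\begin{thebibliography}{99}

\bibitem{BES} B. Bollob\'as, P. Erd\H{o}s and E. Szemer\'edi, On complete subgraphs of $r$-chromatic graphs, \emph{Discrete Math.} 13 (1975), 97--107.

\bibitem{H95} P. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{H01} P. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{HMZ} P. Haxell, A. Mittal and Y. Zhao, Partial independent transversals in multipartite graphs, arXiv:2506.09515 (2025).

\bibitem{HS} P. Haxell and T. Szab\'o, Odd independent transversals are odd, \emph{Combin. Probab. Comput.} 15 (2006), 193--211.

\bibitem{HW} P. Haxell and R. Wdowinski, Constructing graphs with no independent transversals, \emph{Electron. J. Combin.} 31(2) (2024), P2.39.

\bibitem{K1} Y. Kasugai, The remaining $K_4$-free case in the multipartite clique problem, arXiv:2609.19177 (2026).

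\bibitem{K2} Y. Kasugai, Chromatic extremal thresholds and the multipartite $K_4$-free problem, arXiv:2609.27503 (2026).

\bibitem{LTZ} A. Lo, A. Treglown and Y. Zhao, Complete subgraphs in a multipartite graph, \emph{Combin. Probab. Comput.} 31 (2022), 1092--1101.

\bibitem{ST} T. Szab\'o and G. Tardos, Extremal problems for transversals in graphs with bounded degree, \emph{Combinatorica} 26 (2006), 333--351.

\end{thebibliography}

\end{document}
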